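\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}

\title{Eternal Black Holes and a Joint Bound\\ on Their Two Quasilocal Energies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive an inequality that couples the two Hamiltonians of a spatially
bounded eternal black hole. For unit lapses it reads
$(H_+-2C)(H_--2C)\geq 4C^2\omega^2$. Here $C$ is the conductance of the bridge,
and $\omega\in[0,1]$ is an explicit function of the distance between the two
boundaries, measured in units set by the scalar curvature. The inequality holds
on every slice of nonnegative scalar curvature whose boundaries have positive
Gauss curvature and nonnegative mean curvature. No symmetry or stationarity is
assumed. We prove that it is optimal, even in vacuum, by determining the
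closure of the set of possible values of the two masses, the conductance and
the distance. For distant boundaries it strengthens the mass-capacity
inequality of Bray, which treats one side at a time. It also gives a sharp bound
on the thermofield Hamiltonian $H_+-H_-$ in terms of $H_++H_-$.
\end{abstract}

The quasilocal energy of Brown and York~[1] was extended by Frolov and
Martinez~[2] to a region of an eternal black hole lying between two timelike
boundaries. They found that evolution along the Killing time is generated by
$H_+-H_-$, as in thermofield dynamics, and that evolution towards the future at
both boundaries is generated by $H_++H_-$. From the example of a static
spherical bridge they also concluded that the energies $E_+$ and $E_-$ of the
two boundaries have the same sign.

Much more is now known about each energy separately. Shi and Tam~[3] proved
that $E_+$ and $E_-$ are positive when the slice has nonnegative scalar
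curvature and its boundaries have positive Gauss and mean curvature. For a
slice with two asymptotically flat ends, Bray~[4] proved that each ADM mass is
at least twice the capacity between the ends. Mantoulidis, Miao and Tam~[5]
obtained related capacity bounds for the Brown-York energy. Bray's bound was
extended to manifolds with arbitrary ends by Miao, by Bi and Zhu, and by
Bi~[6]. Each of these estimates concerns a single energy. Park~[7] compared the
masses of two ends, under the hypothesis that one of them saturates a capacity
bound exactly.

This paper asks how the two energies constrain each other, and answers in two
parts. First, we show that the amounts by which they exceed the capacity bound
have a product which is bounded from below. The lower bound is positive
whenever every path through the bridge meets some matter or some extrinsic
curvature. Second, we show that no stronger relation holds among the
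quantities that enter the bound, even for vacuum data. To our knowledge both
parts are new.

We first fix the geometry. Let $\Sigma$ be a compact, connected, orientable
spacelike slice with smooth metric $h_{ij}$, covariant derivative $D$, scalar
curvature $R$ and extrinsic curvature $K_{ij}$. Its boundary consists of two
spheres $B_+$ and $B_-$. For a stationary eternal black hole $\Sigma$ is the
Einstein-Rosen bridge, with one boundary in each wedge, but we shall need
neither a Killing vector nor a bifurcation surface. Units are such that $G=1$,
and integrals are taken with the proper volume or area element.

Let $n$ be the unit normal pointing out of $\Sigma$ at both boundaries. Let $k$
be the mean curvature of the boundary, with the sign for which a Euclidean ball
has $k>0$. (Ref.~[2] uses the opposite sign, and reverses the normal at $B_-$.)
We assume throughout that
\be
R\geq0\ \hbox{ on }\Sigma\ ,\qquad
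k\geq0\ \hbox{ on }B_\pm\ ,\qquad
B_\pm\ \hbox{ have positive Gauss curvature}\ .
\label{hyp}
\ee
By the Hamiltonian constraint $R=16\pi\mu+K_{ij}K^{ij}-K^2$, the first
condition holds on any maximal slice with energy density $\mu\geq0$. The last
condition ensures that each boundary embeds isometrically in Euclidean space as
a convex surface~[8], whose mean curvature we call $k^0$. The quasilocal
energies of Ref.~[2] are then
\be
E_\pm={1\over8\pi}\int_{B_\pm}(k^0-k)\ .
\ee
For zero shift, and lapses of constant magnitude $N_\pm$ on $B_\pm$, the
Hamiltonians with their subtraction terms are $H_\pm=N_\pm E_\pm$.

It is convenient to work with the masses
\be
m_\pm=E_\pm-{E_\pm^2\over2\rho_\pm}\ ,\qquad
\rho_\pm={1\over8\pi}\int_{B_\pm}k^0\ .
\label{mass}
\ee
For a round boundary $\rho_\pm$ is its radius, and (\ref{mass}) is the relation
between the quasilocal energy and the Schwarzschild mass~[1]. Since
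$E_\pm\geq m_\pm$, any lower bound on the masses also applies to the energies.

Two further quantities describe how the boundaries are connected. The first is
the {\it conductance} $C>0$, defined by
\be
4\pi C=\min_u\left\{\int_\Sigma|Du|^2+\int_{B_+}\beta(1-u)^2
+\int_{B_-}\beta u^2\right\}\ ,\qquad \beta={k+k^0\over4}\ ,
\label{cond}
\ee
where $u$ ranges over $H^1(\Sigma)$. It measures the current through the slice,
regarded as a uniform conductor, between electrodes attached with contact
conductance $\beta$ per unit area. The second is the dimensionless
{\it curvature distance}
\be
L=\inf_\gamma\int_\gamma\sqrt R\;ds\ ,
\ee
where $\gamma$ ranges over the curves in $\Sigma$ from $B_-$ to $B_+$. It enters
through
\be
\Theta=\min\left\{\pi\, ,\ \sqrt{{\pi^2\over4}+{L^2\over8}}\,\right\}\ ,\qquad
\omega=-\cos\Theta\ .
\label{theta}
\ee
Thus $\omega$ increases from $0$ at $L=0$ to $1$ at $L=\sqrt6\,\pi$, and stays
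equal to $1$ thereafter.

Our main result is the following. {\it Under the conditions (\ref{hyp}),}
\be
m_\pm\geq2C\ ,\qquad (m_+-2C)(m_--2C)\geq4C^2\omega^2\ .
\label{main}
\ee
{\it Conversely, any four numbers $m_+$, $m_-$, $C>0$, $L\geq0$ obeying
(\ref{main}) are the limit of the corresponding quantities for a sequence of
smooth, maximal, vacuum initial data on $S^2\times[0,1]$ which satisfy
(\ref{hyp}) and have round boundaries.}

The inequalities (\ref{main}) say that a quadratic form in $\sqrt{N_+}$ and
$\sqrt{N_-}$ is nonnegative. They are equivalent to the statement that, for all
$N_\pm>0$,
\be
N_+m_++N_-m_-\geq2C\left(N_++N_-+2\omega\sqrt{N_+N_-}\right)\ .
\label{linear}
\ee
We shall prove them in this form, which bounds the Hamiltonian $H_++H_-$ for
arbitrary constant lapses.

The derivation uses the theorem of Shi and Tam~[3] in a version that allows a
corner (Ref.~[5], Sec.~3, based on Ref.~[9]). Consider a compact connected
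three-manifold whose boundary is a sphere of positive Gauss curvature and
positive mean curvature $k$. Suppose that it consists of two pieces, with smooth
metrics of nonnegative scalar curvature, joined along a closed two-sided
interior surface on which they induce the same metric. Suppose also that the two
mean curvatures of this surface, each computed with the normal pointing out of
its own piece, have a nonnegative sum. The theorem states that then
$\int k\leq\int k^0$ on the boundary.

The first step is to estimate each mass by a scalar energy. Define
\be
{\cal E}_\pm[v]=\int_\Sigma\left(|Dv|^2+{R\over8}v^2\right)
+\int_{B_\pm}\beta(1-v)^2+\int_{B_\mp}\beta v^2\ .
\ee
We claim that there are smooth positive functions $v_\pm$ on $\Sigma$ with
\be
{\cal E}_\pm[v_\pm]\leq2\pi m_\pm\ .
\label{step1}
\ee
The argument is an adaptation to two finite boundaries of the conformal method
of Refs.~[4,5]. An asymptotically flat version that retains the term in $R$
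appears in the paper of Bi~[6].

By symmetry it is enough to treat the upper sign. Let $\Omega$ be the convex
Euclidean body bounded by the embedded image of $B_-$, with outward normal $n'$,
and glue it to $\Sigma$ along $B_-$. Among the $H^1$ functions on
$\Sigma\cup\Omega$ that equal $1$ on $B_+$, let $y$ be the unique minimizer of
\be
I=\int_\Sigma\left(|Dy|^2+{R\over8}y^2\right)+\int_\Omega|Dy|^2
+\int_{B_-}\beta y^2\ .
\ee
It solves the transmission problem
\be
D^2y={R\over8}y\ \hbox{ in }\Sigma\ ,\qquad
D^2y=0\ \hbox{ in }\Omega\ ,\qquad
\partial_ny+\partial_{n'}y+\beta y=0\ \hbox{ on }B_-\ ,
\label{trans}
\ee
and is therefore smooth up to the boundary in each piece~[10]. Integration by
parts shows that the minimum is $I=\int_{B_+}\partial_ny$.

Truncating $y$ to the interval $[0,1]$ does not increase $I$, so
$0\leq y\leq1$. By the strong maximum principle $y>0$ in the interior of
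$\Sigma$. At a zero of $y$ on $B_-$ we would have $\partial_ny<0$ by the Hopf
lemma, and also $\partial_{n'}y\leq0$, contradicting (\ref{trans}). Hence $y>0$
on $B_-$, and therefore in $\Omega$. Moreover $y$ is not identically $1$ on
$\Sigma$, for then it would be $1$ on $\Omega$ as well and (\ref{trans}) would
force $\beta=0$. The Hopf lemma thus gives $\partial_ny>0$ on $B_+$.

Now multiply the metric of both pieces by $y^4$. The scalar curvature becomes
$y^{-5}(Ry-8D^2y)=0$ in $\Sigma$, and it likewise vanishes in $\Omega$. The two
mean curvatures of $B_-$ add up to
\be
y^{-3}\left[(k+k^0)y+4\partial_ny+4\partial_{n'}y\right]=0\ .
\ee
The metric of $B_+$ is unchanged, and its mean curvature becomes
$k+4\partial_ny>0$. The theorem quoted above gives
$\int_{B_+}(k+4\partial_ny)\leq\int_{B_+}k^0$, that is,
\be
0<I\leq2\pi E_+\ .
\ee
Set $v_+=ty$ on $\Sigma$, with $t=1-E_+/(2\rho_+)$. Because $k\geq0$, we have
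$E_+\leq\rho_+$ and $t\geq1/2$. Since $\int_{B_+}\beta=2\pi(2\rho_+-E_+)$,
\be
{\cal E}_+[v_+]\leq t^2I+(1-t)^2\int_{B_+}\beta
\leq2\pi\left(t^2E_++{tE_+^2\over2\rho_+}\right)=2\pi tE_+=2\pi m_+\ ,
\ee
which is (\ref{step1}).

Discarding the term in $R$ from (\ref{step1}) would give $m_\pm\geq2C$ and
nothing more. The second step keeps this term, by combining $v_+$, $v_-$ and the
curvature distance into a single trial function for (\ref{cond}). Put
$a_\pm=\sqrt{N_\pm}$ and introduce polar variables,
\be
a_+v_+=P\sin\theta\ ,\qquad a_-v_-=P\cos\theta\ ,\qquad 0<\theta<{\pi\over2}\ .
\ee
Let $\delta=(\Theta^2-\pi^2/4)^{1/2}$, so that $\delta\leq L/\sqrt8$. Let
$\varphi(x)$ be the smaller of $\delta$ and the infimum of $\int\sqrt{R/8}\,ds$
over curves from $B_-$ to $x$. The function $\varphi$ is Lipschitz, with
$|D\varphi|^2\leq R/8$ almost everywhere. It equals $0$ on $B_-$ and $\delta$ on
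$B_+$. Define the complex function
\be
z=Pe^{i\psi}\ ,\qquad
\psi={\pi\over2\Theta}\,\theta+{\delta\over\Theta}\,\varphi\ .
\ee
The squares of the two coefficients in $\psi$ add up to one, so
$|D\psi|^2\leq|D\theta|^2+|D\varphi|^2$. Consequently
\be
|Dz|^2\leq|DP|^2+P^2|D\theta|^2+{R\over8}P^2
=\sum_\pm N_\pm\left(|Dv_\pm|^2+{R\over8}v_\pm^2\right)\ .
\label{bulk}
\ee

The boundary terms are estimated with the law of cosines. On $B_-$ we have
$\psi=\pi\theta/(2\Theta)$, which lies between $0$ and $\theta$. Therefore
\be
|z-a_-|^2\leq P^2+a_-^2-2a_-P\cos\theta=N_+v_+^2+N_-(1-v_-)^2
\quad\hbox{on }B_-\ .
\label{bminus}
\ee
On $B_+$ we have $\Theta-\psi=\pi(\pi/2-\theta)/(2\Theta)$, which lies between
$0$ and $\pi/2-\theta$. Therefore
\be
|z-a_+e^{i\Theta}|^2\leq P^2+a_+^2-2a_+P\sin\theta=N_+(1-v_+)^2+N_-v_-^2
\quad\hbox{on }B_+\ .
\label{bplus}
\ee
We insert in (\ref{cond}) the real function
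\be
u={\rm Re}\,{z-a_-\over Z}\ ,\qquad Z=a_+e^{i\Theta}-a_-\neq0\ .
\ee
The quantities $|Z|^2|Du|^2$, $|Z|^2u^2$ and $|Z|^2(1-u)^2$ are bounded by the
left-hand sides of (\ref{bulk}), (\ref{bminus}) and (\ref{bplus}) respectively.
With (\ref{step1}) this gives
\be
4\pi C|Z|^2\leq N_+{\cal E}_+[v_+]+N_-{\cal E}_-[v_-]
\leq2\pi(N_+m_++N_-m_-)\ .
\ee
Since $|Z|^2=N_++N_-+2\omega\sqrt{N_+N_-}$, this is (\ref{linear}), and the
proof of (\ref{main}) is complete.

It is instructive to evaluate these quantities for a spherical bridge
$h=ds^2+r(s)^2d\Omega^2$. Let $r_\pm$ be the radii of the boundaries and
$q_\pm\geq0$ the outward derivatives of $r$ there. Then $E_\pm=r_\pm(1-q_\pm)$,
and the minimizer in (\ref{cond}) is radial, so that
\be
m_\pm={r_\pm\over2}(1-q_\pm^2)\ ,\qquad
{1\over C}=\int{ds\over r^2}+\sum_\pm{2\over r_\pm(1+q_\pm)}\ ,\qquad
L=\int\sqrt R\,ds\ .
\label{radial}
\ee
For the Schwarzschild bridge of mass $m$, each half of the integral in $1/C$
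equals $q_\pm/m$, and each contact term equals $(1-q_\pm)/m$. Hence $m_\pm=2C$
and $L=0$. The bound is saturated wherever the two boundaries are placed in
their wedges.

We turn to the converse statement, beginning with bridges that saturate the
bound for $L>0$. Let $g_3=d\chi^2+\sin^2\!\chi\,d\Omega^2$ be the metric of the
unit three-sphere. For $\pi/2\leq\Theta<\pi$ and $A_\pm>0$ put
$\lambda=\Theta/\pi$ and
\be
h=\left({f\over\sin\chi}\right)^4g_3\ ,\qquad
f=A_+\sin\lambda\chi+A_-\sin\lambda(\pi-\chi)\ ,\qquad 0<\chi<\pi\ .
\label{family}
\ee
The function $f/\sin\chi$ is an eigenfunction of the Laplacian of $g_3$, away
from the poles, with eigenvalue $1-\lambda^2$. The conformal transformation law
then gives $R\,h=(8\lambda^2-2)\,g_3$. Thus $R\geq0$, and the curvature distance
between the two ends is $L=\pi(8\lambda^2-2)^{1/2}$, in agreement with
(\ref{theta}). We also have
\be
r={f^2\over\sin\chi}\ ,\qquad {ds\over r^2}={d\chi\over f^2}\ ,\qquad
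{dr\over ds}={2f'\over f}\sin\chi-\cos\chi\ .
\ee
Let $B_-$ recede to $\chi=0$ and $B_+$ to $\chi=\pi$. Then $r_\pm\to\infty$ and
$q_\pm\to1$, so (\ref{hyp}) eventually holds. By (\ref{radial}) the masses tend
to $m_-=2f(0)f'(0)$ and $m_+=-2f(\pi)f'(\pi)$. The integral of $f^{-2}$ follows
from $(\sin\lambda\chi/f)'=\lambda A_-\sin\Theta/f^2$. The limiting values are
\be
C=\lambda A_+A_-\sin\Theta\ ,\qquad
m_\pm=2C\left(1+\omega\,{A_\pm\over A_\mp}\right)\ .
\label{values}
\ee
These give every case of equality in the product bound with
$0<L<\sqrt6\,\pi$. For $L=0$ they give $m_\pm=2C$.

To reach $L\geq\sqrt6\,\pi$, let $\lambda\to1$ with $C$ and $A_+/A_-$ fixed.
Then $A_\pm\to\infty$, and $r/(A_++A_-)^2\to\sin\chi$ uniformly on
$[\pi/4,3\pi/4]$. Hence $r$ has a local maximum $r_*$ which tends to infinity.
Cut the bridge at that sphere and insert a cylinder of radius $r_*$ and length
$\ell r_*$. This leaves the masses unchanged, adds $\sqrt2\,\ell$ to $L$, and
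adds only $\ell/r_*$ to $1/C$. Choosing $\ell$ appropriately, we obtain in the
limit every case of equality with $L\geq\sqrt6\,\pi$.

Any other solution of (\ref{main}) arises from one of these by raising the
masses. To raise $m_+$ by $\epsilon$, attach to $B_+$ the layer
\be
{dr^2\over1-2m(r)/r}+r^2d\Omega^2\ ,\qquad m(r)=m_++\epsilon(r-r_+)\ ,\qquad
r_+\leq r\leq r_++1\ .
\ee
Its scalar curvature is $4\epsilon/r^2$. It changes $L$ and $1/C$ by
$O(1/r_+)$, which vanishes as the boundary recedes. The same can be done at
$B_-$. Every solution of (\ref{main}) with $C>0$ is therefore a limit of values
attained by compact spherical bridges with $R\geq0$ and $k>0$, for which $r(s)$
is continuously differentiable and piecewise smooth.

It remains to approximate each such bridge by vacuum data. We do so by letting
short gravitational waves supply the scalar curvature. The idea that such waves
imitate matter is due to Isaacson and Burnett, and was implemented for the
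constraint equations by Touati~[11]. The version needed here is elementary.
Write the metric as $w^4\delta_{ij}$ on a closed Euclidean annulus. The radial
function $w>0$ has bounded second derivatives, and
\be
-8\nabla^2w=F^2w^{-7}\ ,\qquad F=w^6\sqrt R\ ,
\label{lichF}
\ee
where $\nabla^2$ is the flat Laplacian. Choose smooth radial functions
$b_\nu\geq0$, $\nu=1,2,\ldots$, which are uniformly bounded, vanish near the
boundary, and tend to $F$ almost everywhere.

Let $\Pi_{ij}=\delta_{ij}\nabla^2-\partial_i\partial_j$. The identities
$\partial_i\Pi_{ij}=0$, $\Pi_{ii}=2\nabla^2$ and
$\Pi_{ik}\Pi_{il}=\nabla^2\Pi_{kl}$ show that
\be
\bar K_{ij}=\left(\Pi_{ik}\Pi_{jl}-{1\over2}\Pi_{ij}\Pi_{kl}\right)p_{kl}
\ee
is symmetric, trace-free and divergence-free for every symmetric $p_{kl}$. Take
$p_{kl}=\xi^{-4}b_\nu e_{kl}$, where the nonzero components of $e_{kl}$ are
\be
e_{11}=-e_{22}={\cos\xi x^3\over\sqrt2}\ ,\qquad
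e_{12}=e_{21}={\sin\xi x^3\over\sqrt2}\ .
\ee
As $\xi\to\infty$ we have $\bar K_{ij}=b_\nu e_{ij}+O(1/\xi)$ uniformly. The
wave is circularly polarized, so $|e|=1$ everywhere. Choosing $\xi$ large for
each $\nu$, we obtain tensors $\bar K_\nu$ which vanish near the boundary and
satisfy $\sup\bigl||\bar K_\nu|-b_\nu\bigr|\to0$.

Following the conformal method~[12], we solve
\be
-8\nabla^2w_\nu=|\bar K_\nu|^2w_\nu^{-7}\ ,\qquad
w_\nu=w\ \hbox{ on the boundary}\ .
\label{lich}
\ee
The constant $w_0=\min w$ is a subsolution. A supersolution is the function
$\bar w$ with boundary value $\max w$ and
$-8\nabla^2\bar w=w_0^{-7}\sup_{\nu,x}|\bar K_\nu|^2$. Hence there are smooth
solutions with $w_0\leq w_\nu\leq\bar w$. The metric $w_\nu^4\delta_{ij}$ and
the extrinsic curvature $w_\nu^{-2}\bar K_\nu$ are maximal data which satisfy
the vacuum constraints exactly.

The right-hand side of (\ref{lich}) is uniformly bounded, so the $w_\nu$ are
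bounded in $W^{2,p}$ for every finite $p$. Any $C^1$ limit of a subsequence
solves (\ref{lichF}) with the boundary values of $w$. That problem has only one
positive solution, because its right-hand side is a nonincreasing function of
$w$. Thus $w_\nu\to w$ in $C^1$ up to the boundary. The boundary metrics are
fixed and round, and $k$ converges uniformly. It follows that (\ref{hyp}) holds
for large $\nu$, and that $m_\pm$ and $C$ converge to the values for the
spherical bridge.

Finally, for the new data $\sqrt R\,ds=|\bar K_\nu|w_\nu^{-4}|dx|$, and the
coefficient differs from the radial function $b_\nu w^{-4}$ by at most some
$\eta_\nu\to0$. Every curve joining the boundaries crosses every radius, which
bounds its length from below. A radial segment bounds the distance from above.
Therefore
\be
\int\max\{b_\nu w^{-4}-\eta_\nu,0\}\,d|x|\ \leq\ L_\nu\ \leq\
\int(b_\nu w^{-4}+\eta_\nu)\,d|x|\ .
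\ee
Both sides tend to $\int Fw^{-4}d|x|=L$. A diagonal sequence completes the proof
of the converse.

We can now compare (\ref{main}) with the inequality of Bray. Consider a complete
orientable slice with $R\geq0$ and exactly two ends, both asymptotically flat
with integrable $R$ and with decay of order greater than $1/2$ for the metric
and three of its derivatives. Cut it off at coordinate spheres of large radius
$r$, which satisfy (\ref{hyp}). The energies $E_\pm$, and with them $m_\pm$,
tend to the ADM masses ${\cal M}_\pm$~[13]. The distance $L$ increases to a limit
$L_\infty\leq\infty$. Let $U$ be the harmonic function which tends to $1$ at the
right end and to $0$ at the left end. Its flux and its Dirichlet integral both
equal $4\pi C_\infty$, where $C_\infty$ is the capacity. For any $u$,
\be
4\pi C_\infty=\int_\Sigma DU\cdot Du+\int_{B_+}(1-u)\,\partial_nU
-\int_{B_-}u\,\partial_nU\ .
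\ee
Since $\partial_nU=O(r^{-2})$ and $r\beta\to1$, the Schwarz inequality gives
$C_\infty^2\leq C\,[C_\infty+O(1/r)]$. Hence $\liminf C\geq C_\infty$, and
passing to the limit in (\ref{linear}) we find
\be
{\cal M}_\pm\geq2C_\infty\ ,\qquad
({\cal M}_+-2C_\infty)({\cal M}_--2C_\infty)\geq
4C_\infty^2\,\omega(L_\infty)^2\ .
\label{adm}
\ee
The first pair of inequalities is Bray's. The product bound is strictly stronger
whenever $L_\infty>0$, and the metrics (\ref{family}) saturate it.

In applications $L$ can be replaced by any lower bound, since $\omega$ is
monotonic. On a maximal vacuum slice it is the least value of $\int|K_{ij}|\,ds$
along a path through the bridge. For a scalar field with Lagrangian
$-(\nabla\phi)^2/8\pi$, a maximal slice has $R\geq2|D\phi|^2$. If the field takes
constant values $\phi_\pm$ on the boundaries, then
$L\geq\sqrt2\,|\phi_+-\phi_-|$, so the gap in (\ref{main}) is controlled by
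boundary data and $C$ alone. The metrics (\ref{family}) are time-symmetric data
for this theory, with $\phi=(4\lambda^2-1)^{1/2}\chi$. When
$|\phi_+-\phi_-|\geq\sqrt3\,\pi$ we have $\omega=1$, and the bound becomes
\be
{1\over C}\geq{2\over m_+}+{2\over m_-}\ .
\ee
The bridge then conducts no better than two Schwarzschild bridges in series.

The Reissner-Nordstr\"om bridge, with mass ${\cal M}$ and charge
$0<Q<{\cal M}$, provides an independent check. For it
$Q/C_\infty=\ln[({\cal M}+Q)/({\cal M}-Q)]$ and $L_\infty=\sqrt2\,Q/C_\infty$. To
leading order in $Q$ the excess ${\cal M}-2C_\infty$ is $Q^2/(3{\cal M})$, while
the least value allowed by (\ref{adm}) is $Q^2/(\pi{\cal M})$.

Two limitations should be noted. The proof uses (\ref{hyp}), so it does not
cover slices on which $R$ is negative somewhere, nor the configuration of
Ref.~[2] with both boundaries in one wedge. Also, for $L>0$ optimality was shown
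by letting the boundaries become large. A bound which involved their radii as
additional variables might be stronger.

We close by returning to thermofield dynamics. In the interpretation of
Israel~[14], which Ref.~[2] proposed to extend to the gravitational field itself,
the two wedges represent a system and its double, with total Hamiltonian
$H_+-H_-$. For unit lapses $H_\pm\geq m_\pm$, and (\ref{main}) implies
\be
H_++H_-\ \geq\ 4C+\sqrt{(H_+-H_-)^2+16C^2\omega^2}\ .
\ee
This has the form of a mass shell. The energy in excess of the Schwarzschild
value $4C$ plays the part of the time component, the thermofield Hamiltonian
that of the momentum, and $4C\omega$ that of the rest mass. When $L>0$, one side
can approach its separate lower bound at fixed $C$ and $L$ only if the energy of
the other side grows without limit. The relation is classical, but it involves no
expansion about a background, and the construction above shows that
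gravitational waves alone come arbitrarily close to saturating it.

\vspace{7mm}
\centerline{\Large References}
\vspace{5mm}

\begin{enumerate}
\item J. D. Brown and J. W. York, Jr., {\it Phys. Rev.} {\bf D47} (1993) 1407.

\item V. Frolov and E. A. Martinez, {\it Eternal Black Holes and Quasilocal
Energy}, gr-qc/9405041; {\it Class. Quantum Grav.} {\bf 13} (1996) 481.

\item Y. Shi and L.-F. Tam, {\it J. Diff. Geom.} {\bf 62} (2002) 79.

\item H. L. Bray, {\it J. Diff. Geom.} {\bf 59} (2001) 177.

\item C. Mantoulidis, P. Miao and L.-F. Tam, {\it Capacity, quasi-local mass,
and singular fill-ins}, arXiv:1805.05493.

\item P. Miao, arXiv:2307.06428; Y. Bi and J. Zhu, arXiv:2511.13215; Y. Bi,
arXiv:2609.08579.

\item S. Park, arXiv:2609.09813.

\item L. Nirenberg, {\it Comm. Pure Appl. Math.} {\bf 6} (1953) 337.

\item P. Miao, {\it Adv. Theor. Math. Phys.} {\bf 6} (2002) 1163.

\item W. McLean, {\it Strongly Elliptic Systems and Boundary Integral
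Equations}, Cambridge University Press, 2000, Chap.~4.

\item R. A. Isaacson, {\it Phys. Rev.} {\bf 166} (1968) 1272; G. A. Burnett,
{\it J. Math. Phys.} {\bf 30} (1989) 90; A. Touati, arXiv:2206.13062.

\item J. W. York, Jr., {\it J. Math. Phys.} {\bf 14} (1973) 456.

\item X.-Q. Fan, Y. Shi and L.-F. Tam, {\it Comm. Anal. Geom.} {\bf 17} (2009)
37.

\item W. Israel, {\it Phys. Lett.} {\bf 57A} (1976) 107.
\end{enumerate}

\end{document}
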